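\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\e}{{\rm e}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf (#1)} {\it #2}\par\medskip}

\begin{document}
\title{\bf Duality group of noncommutative toroidal $\Z_2$ orbifolds in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Konechny and A.~Schwarz described M(atrix) theory on a toroidal $\Z_2$ orbifold by means of the crossed product $B_\theta$ of a noncommutative torus with $\Z_2$, and found its duality group in two dimensions. We find this group for every dimension $d$ and every $\theta$. The topological numbers of $B_\theta$-modules form a lattice glued from a half-spinor lattice and a Barnes--Wall lattice. Complete Morita equivalences are classified by the elements of an explicit extension of a double cover of $SO(d,d|\Z)$ by an extraspecial group of order $2^{2d+1}$. The extension is a semidirect product for $d=2$, but we prove that it is not one for any $d\geq3$. As an application we determine the positive cone of $K_0(B_\theta)$ for all irrational $\theta$.
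\end{abstract}

\section{Introduction}

In the matrix models of \cite{BFSS}, \cite{IKKT} a compactification on the orbifold $T^d/\Z_2$ is given by Hermitian operators $X_j$ and unitary operators $U_j$, $W$ such that
\begin{equation}\label{constraints}
U_j^{-1}X_kU_j=X_k+2\pi R_k\delta_{jk}\,,\qquad WX_kW=-X_k\,,\qquad j,k=1,\dots,d\,.
\end{equation}
As in the case of tori \cite{CDS}, the $U_j$ need to commute only up to phases, and one imposes
\begin{equation}\label{relations}
U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j\,,\qquad WU_jW=U_j^{-1}\,,\qquad W^2=1\,.
\end{equation}
Konechny and Schwarz \cite{KS} read (\ref{relations}) as the definition of a module over the crossed product $B_\theta=A_\theta\rtimes\Z_2$, and (\ref{constraints}) as the definition of a connection on it. Dualities then come from complete Morita equivalences, that is, from those which transport connections. Besides its Chern numbers, a $B_\theta$-module has $2^d$ invariants that play the role of fractional brane charges at the fixed points. The main result of \cite{KS} is the action of the dualities on all these numbers for $d=2$. The group obtained there is a semidirect product of $SL(2,\Z)\times SL(2,\Z)$ and a group of order $32$. The calculation rests on Walters' description \cite{Walters} of $K_0(B_\theta)$ for $d=2$.

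Several parts of the higher-dimensional picture have been established since. Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} proved that $K_0(B_\theta)\cong\Z^{3\cdot2^{d-1}}$ for all $\theta$, and Chakraborty \cite{Ch} constructed a basis. Extending \cite{RS}, \cite{Schwarz}, Li \cite{Li} showed that $A_\theta$ and $A_{g\theta}$ are completely Morita equivalent whenever $g\in SO(d,d|\Z)$ and $g\theta$ is defined. Recently Chakraborty and Kundu \cite{CK} made these equivalences equivariant, so that $B_\theta$ and $B_{g\theta}$ are Morita equivalent. To our knowledge, for $d>2$ neither the range of the fixed point invariants, nor their transformation law, nor the group formed by the equivalences has been determined.

In this paper we answer these three questions for all $d$ and $\theta$. This includes the supersymmetric case $T^4/\Z_2$. We list all complete equivalences up to isomorphism, and we show that for $d\geq3$ the resulting group contains every symmetry of the charge lattice that is spinorial on the Chern numbers and orthogonal on the fixed point invariants. We also show that the semidirect product structure found in \cite{KS} occurs only in two dimensions. Finally, we prove the description of the positive cone suggested in \cite{KS}. For simple $A_\theta$ that description already follows from \cite{ELPW}; here we need only one irrational entry of $\theta$. Morita equivalences that do not transport connections are not considered.

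Some of the ingredients are familiar from other contexts. The extraspecial group acts on the twist fields of the commutative orbifold, and T-duality acts on these fields by a Hadamard matrix (see \cite{BER}, \cite{GV}). The normalizer of this group, called the real Clifford group, and its relation to the Barnes--Wall lattices are reviewed in \cite{NRS}. The idea of following translations through an equivalence is borrowed from the theory of derived categories of abelian varieties (\cite{Orlov}; see \cite{Ploog} for the equivariant case).

The plan is the following. Section 2 introduces the topological numbers and a finite group acting on them. In Section 3 we compute their range. Section 4 shows how they change under an arbitrary complete equivalence. In Section 5 we construct the equivalences and the basic modules, and find the positive cone. The duality group is described in Section 6. The Appendix uses generators and relations to decide when it is a semidirect product.

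\section{Modules}

Let $d\geq2$, let $\theta$ be a real antisymmetric $d\times d$ matrix, and write $\e(x)=e^{2\pi ix}$. The smooth noncommutative torus $A_\theta$ consists of the series $\sum_{n\in\Z^d}c_nU_n$ with rapidly decreasing coefficients, where
$$
U_nU_k=\e(\tfrac12 n\cdot\theta k)\,U_{n+k}\,,\qquad U_n^*=U_{-n}\,.
$$
It carries the canonical trace $\sum c_nU_n\mapsto c_0$, the flip $w(U_n)=U_{-n}$, and the translations $\alpha_v(U_n)=\e(n\cdot v)U_n$, $v\in\R^d$. The derivation generating $\alpha_v$ is denoted $\delta_v$. We obtain $B_\theta$ by adjoining a unitary $W$ with $W^2=1$ and $WaW=w(a)$. All modules are finitely generated projective right modules. Thus a $B_\theta$-module is an $A_\theta$-module $E$ with a linear involution $W$ such that $W(xa)=W(x)w(a)$.

The first set of topological numbers comes from the underlying $A_\theta$-module. Let $S=\Lambda\Z^d$ be the exterior algebra, with basis $e_I$, $I\subset\{1,\dots,d\}$. Let $S^+$ be its even part, and let $\iota_j$ be the contraction dual to $e_j$. If $F$ is the curvature of a connection on $E$, Elliott's theorem \cite{Elliott} states that
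\begin{equation}\label{ch}
{\rm ch}(E)={\rm Tr}\,e^{F/2\pi i}=e^{-\beta_\theta}\mu(E)\,,\qquad \beta_\theta=\sum_{j<k}\theta_{jk}\,\iota_k\iota_j\,,
\end{equation}
where $\mu$ is an isomorphism of $K_0(A_\theta)$ onto $S^+$. (This $\mu$ is twice the one used in \cite{KS}.) We write $\dim_\theta\mu$ for the component of degree zero of $e^{-\beta_\theta}\mu$. For example, $\dim_\theta(a+be_je_k)=a-b\theta_{jk}$.

The second set comes from the traces $\tau_\epsilon$, $\epsilon\in\F_2^d$, on $B_\theta$ defined by
$$
\tau_\epsilon(U_n)=0\,,\qquad\tau_\epsilon(U_nW)=2(-1)^{\epsilon\cdot n}\,.
$$
If $E=qB_\theta^N$ with $q$ a projector, we put $t(E)(\epsilon)=\tau_\epsilon(q)$. Then $t(E)$ lies in the space $V$ of real functions on $\F_2^d$, which we give the norm $|t|^2=\sum_\epsilon t(\epsilon)^2$. For $\theta=0$ the number $t(E)(\epsilon)$ is the trace of $W$ in the fiber over the fixed point $\epsilon/2\in\R^d/\Z^d$ (see \cite{KS}). The projector $\frac12(1+U_kW)$ defines a module $A_\theta^k$ with
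$$
\mu=1\,,\qquad t=\chi_k\,,\qquad\chi_k(\epsilon)=(-1)^{k\cdot\epsilon}\,.
$$

There are two simple ways to modify a module. The first is the operation $C$ that replaces $W$ by $-W$. It sends $(\mu,t)$ to $(\mu,-t)$. For the second, let $L=\Z^d\oplus\Z^d$ with the quadratic form $n\cdot m$, and set
$$
v(\lambda)=m-\theta n\qquad\mbox{for }\lambda=(n,m)\in L\,.
$$
A translation $\alpha_v$ equals conjugation by $U_n$ exactly when $v=v(n,m)$ for some $m$. Consequently, with $u=-v(\lambda)/2$, the formulas $\psi(a)=\alpha_u(a)$, $\psi(W)=WU_n$ define an automorphism of $B_\theta$. Let $E^\lambda$ be the pullback of $E$ by $\psi$. It is the space $E$ with the new action and involution
\begin{equation}\label{twist}
x*a=x\,\alpha_u(a)\,,\qquad W'x=(Wx)U_n\,.
\end{equation}
Since $\alpha_u$ is homotopic to the identity, $\mu(E^\lambda)=\mu(E)$. Further,
$$
\psi(U_kW)=\e(k\cdot u-\tfrac12k\cdot\theta n)\,U_{k-n}W=(-1)^{k\cdot m}U_{k-n}W\,,
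$$
so that $\tau_\epsilon\circ\psi=(-1)^{\epsilon\cdot n}\tau_{\epsilon+m}$. As $E^\lambda$ corresponds to the projector $\psi^{-1}(q)$, we get
\begin{equation}\label{pauli}
t(E^\lambda)=h_\lambda\,t(E)\,,\qquad h_\lambda=X^mZ^n\,,
\end{equation}
where $(X^mt)(\epsilon)=t(\epsilon+m)$ and $(Z^nt)(\epsilon)=(-1)^{n\cdot\epsilon}t(\epsilon)$.

The orthogonal operators $\pm h_\lambda$ form an extraspecial group $H$ of order $2^{2d+1}$. The $h_\lambda$ with $\lambda\in L/2L$ are a basis of ${\rm End}\,V$. We note that {\it an orthogonal operator commuting with every $h_\lambda$ up to sign belongs to $H$}. Indeed, the signs form a character of $L/2L$. Some element of $H$ produces the same character, and the ratio of the two operators is a scalar.

\section{K-theory}

Regard the coordinates $\epsilon_i$ as real numbers $0,1$ and put $\epsilon_I=\prod_{i\in I}\epsilon_i$. These functions form a basis of $V$. Let $Q_d$ be the lattice of pairs $\mu=\sum\mu_Ie_I\in S^+$, $t=\sum t_I\epsilon_I\in V$ satisfying
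\begin{equation}\label{lattice}
t_I\in2^{|I|/2}(\mu_I+2\Z)\quad(|I|\mbox{ even})\,,\qquad
t_I\in2^{(|I|+1)/2}\,\Z\quad(|I|\mbox{ odd})\,.
\end{equation}

\claim{A}{For every $\theta$ the map $E\mapsto(\mu(E),t(E))$ is an isomorphism of $K_0(B_\theta)$ onto $Q_d$.}

The projection of $Q_d$ to $V$ is spanned by the vectors $2^{\lceil|I|/2\rceil}\epsilon_I$. This is the Barnes--Wall lattice of rank $2^d$ (see \cite{NRS}); for $d=2,3,4$ it is similar to $D_4$, $E_8$, $\Lambda_{16}$. For $d=2$ the lattice $Q_d$ is the one found in \cite{Walters}.

We begin with the commutative case, where $K_0(B_0)=K^0_{\Z_2}(T^d)$ and the calculation is a standard one. The coordinate subtori are equivariant retracts of $T^d$. Therefore this group is the direct sum, over all $I$, of the compactly supported groups $K^0_{\Z_2}((0,1)^I)$, with $\Z_2$ acting by reflection in the center of the cube. A class in the summand $I$ has $t=\chi\,\epsilon_I$, where $\chi$ is the trace of $W$ at the center.

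Let $|I|$ be even. By the equivariant Thom isomorphism the summand is freely generated by the Bott class and by its product with the sign representation. The Bott class has $\mu=\pm e_I$ and $\chi=\det(1-(-1))=2^{|I|/2}$, the determinant being taken on ${\bf C}^{|I|/2}$. The second generator has the same $\mu$ and the opposite $\chi$.

Let $|I|$ be odd. The Thom isomorphism reduces the summand to that of one interval, at the cost of a factor $2^{(|I|-1)/2}$ in $\chi$. Removing the center of the interval leaves $\Z_2\times\R$, and we obtain an exact sequence
$$
0\to K^0_{\Z_2}((0,1))\to R(\Z_2)\to K^1(\R)=\Z
$$
whose last map is the dimension. Its kernel is generated by the difference of the two characters, for which $\chi=2$. Hence the summand is infinite cyclic, with generator $(0,2^{(|I|+1)/2}\epsilon_I)$. This proves (A) for $\theta=0$.

Next let $D$ be the set of matrices $\theta$ for which $N\theta$ has even integer entries for some odd $N$. For $\theta\in D$ the algebra $B_\theta$ has two representations on the space with basis $b_k$, $k\in(\Z/N)^d$:
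$$
U_nb_k=(-1)^{\epsilon\cdot n}\,\e(\tfrac12n\cdot\theta k)\,b_{n+k}\,,\qquad Wb_k=\pm b_{-k}\,.
$$
The operator $U_nW$ has exactly one nonzero diagonal entry, at $2k\equiv n$ mod $N$, and this entry is $\pm(-1)^{\epsilon\cdot n}$. Thus $\tau_\epsilon$ is the difference of the two characters. It follows that $t(E)$ is integer valued for $\theta\in D$.

We now deform, as was proposed in \cite{KS}. Given any $\theta$, take a sequence in $D$ that starts at $0$ and converges to $\theta$, and join consecutive terms by segments. This gives a continuous path $\theta(r)$, $0\le r\le1$, from $0$ to $\theta$, with $\theta(r)\in D$ for a dense set of $r$. The $C^*$-completions of the $B_{\theta(r)}$ are twisted group algebras of the amenable group $\Z^d\rtimes\Z_2$. By \cite[Section 1]{ELPW} they are the fibers of a $C^*$-algebra over $[0,1]$ such that evaluation at each $r$ is an isomorphism on $K_0$.

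The series $\sum c_n(r)U_n$ with continuous coefficients that decrease rapidly, uniformly in $r$, are the smooth vectors for the translations. Together with $W$ they generate a dense subalgebra closed under holomorphic functional calculus. So every class is a difference of projectors $q(r)$ that are continuous in the Schwartz topology. Then $\mu(q(r))$ and $\tau_\epsilon(q(r))$ are continuous in $r$. The first is integral for all $r$, and the second for a dense set of $r$. Both are therefore constant, and (A) follows from the commutative case.

\section{Morita equivalence}

Following \cite{Schwarz}, \cite{KS}, by a {\it complete equivalence} from $B_\theta$ to $B_{\hat\theta}$ we mean an $(A_\theta,A_{\hat\theta})$ Morita equivalence bimodule $P$, with its two algebra-valued inner products, together with a Hermitian connection $\nabla_v$, $v\in\R^d$, and a unitary involution $W^P$ such that
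\begin{equation}\label{complete}
\begin{gathered}
\nabla_v(ap\hat a)=(\delta_va)p\hat a+a(\nabla_vp)\hat a+ap(\hat\delta_{Jv}\hat a)\,,\qquad
[\nabla_v,\nabla_{v'}]=2\pi i\,\sigma(v,v')\,,\\
W^P(ap\hat a)=w(a)W^P(p)w(\hat a)\,,\qquad W^P\nabla_v=-\nabla_vW^P\,.
\end{gathered}
\end{equation}
Here $J\in GL(d,\R)$ identifies the two Lie algebras of translations and $\sigma$ is a real two-form. Isomorphisms are required to preserve $\nabla$ and $W^P$. The isomorphism classes form a groupoid under the tensor product, the inverse of $P$ being the conjugate bimodule $\bar P$. A module $E$ is sent to $\hat E=E\otimes_{A_\theta}P$ with the involution $W\otimes W^P$.

For instance, $E\mapsto E^\lambda$ is given by the bimodule $P_\lambda=A_\theta$ with the right action and involution (\ref{twist}), where $W=w$, and with $\nabla_v=\delta_v-\pi i\,n\cdot v$. It has $J=1$ and $\sigma=0$.

The lattice $L$ acts on $S$ by the Clifford operators $\gamma(n,m)=n\wedge{}-\iota_m$, which generate the ring ${\rm End}\,S$. Let $\Gamma_d$ be the group of parity preserving automorphisms $s$ of $S$ such that
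$$
s\gamma(\lambda)s^{-1}=\gamma(g_s\lambda)
$$
for some automorphism $g_s$ of $L$. The map $s\mapsto g_s$ makes $\Gamma_d$ a double cover of $SO(d,d|\Z)$. We write $\Lambda R$ for the action of a matrix $R$ on the exterior algebra; $\Lambda R\in\Gamma_d$ if $R\in GL(d,\Z)$.

\claim{B}{To each complete equivalence $P$ there correspond, multiplicatively, an element $s=s_P\in\Gamma_d$ and an orthogonal operator $c=c_P$ on $V$ such that $\mu(\hat E)=s\mu(E)$, $t(\hat E)=c\,t(E)$ and
\begin{equation}\label{compat}
c\,h_\lambda\,c^{-1}=\pm h_{g_s\lambda}\qquad\mbox{for all }\lambda\in L\,.
\end{equation}
The matrix $\theta$ and the pair $(s_P,c_P)$ determine $\hat\theta$, and determine $P$ up to isomorphism.}

The statement about $\mu$ is due to Schwarz \cite{Schwarz}. We derive it again, because the same derivation gives the transformation of $t$.

In a presentation of $P$ by a projector, $\nabla_v$ differs from the Grassmann connection by a matrix over $A_{\hat\theta}$. Hence it can be exponentiated on $P$, and
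$$
e^{\nabla_v}(ap\hat a)=\alpha_v(a)\,e^{\nabla_v}(p)\,\hat\alpha_{Jv}(\hat a)\,,\qquad
[\nabla_{v'},e^{\nabla_v}]=2\pi i\,\sigma(v',v)\,e^{\nabla_v}\,.
$$
Take $\lambda=(n,m)\in L$ and $v=v(\lambda)$. The operator $U_n^{-1}e^{\nabla_v}$ commutes with the left action, so it is right multiplication by an invertible element $\hat a$. Commuting it with $\nabla_{v'}$ gives
$$
\hat\delta_{Jv'}\hat a=-2\pi i\,\big(n\cdot v'+\sigma(v,v')\big)\,\hat a\,.
$$
Thus $\hat a$ is proportional to a monomial $\hat U_{-\hat n}$, and
\begin{equation}\label{key}
e^{\nabla_v}p=\zeta\,U_n\,p\,\hat U_{-\hat n}\,.
\end{equation}
Conjugating (\ref{key}) by $W^P$ and comparing with its inverse, we find $\zeta=\pm1$. It also follows from (\ref{key}) that $\hat\alpha_{Jv}$ is conjugation by $\hat U_{\hat n}$. We have therefore obtained an integer vector $g\lambda=(\hat n,\hat m)$ with
\begin{equation}\label{g}
\hat n=J^{-t}(n+\iota_v\sigma)\,,\qquad\hat m-\hat\theta\hat n=Jv\,.
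\end{equation}
The map $g$ is linear, and $\hat n\cdot\hat m=\hat n\cdot Jv=n\cdot v=n\cdot m$. Since $L$ is unimodular, $g$ is an automorphism of $L$. Putting $v=0$ in the linear equations (\ref{g}), we see that $g$ maps the graph of $\theta$ in $L\otimes\R$ onto the graph of $\hat\theta$. In other words $\hat\theta=g\theta$ for the usual fractional linear action.

The tensor product connection on $\hat E$ has curvature $\Lambda J^{-t}(F+2\pi i\sigma)$. The trace that $P$ induces on $A_\theta$ from the canonical trace of $A_{\hat\theta}$ is translation invariant. Hence it is a multiple $\kappa>0$ of the canonical trace. By (\ref{ch}), $\mu(\hat E)=s_P\mu(E)$ with
\begin{equation}\label{s}
s_P=\kappa\,e^{\beta_{\hat\theta}}\,\Lambda J^{-t}\,e^{\sigma}\,e^{-\beta_\theta}\,,\qquad\mbox{and so}\qquad
\dim_{\hat\theta}(s_P\mu)=\kappa\dim_\theta\mu\,.
\end{equation}
This expression is multiplicative in $P$. The identities
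\begin{gather*}
e^{-\beta_\theta}\gamma(n,m)e^{\beta_\theta}=\gamma(n,m-\theta n)\,,\qquad
e^\sigma\gamma(n,v)e^{-\sigma}=\gamma(n+\iota_v\sigma,v)\,,\\
\Lambda J^{-t}\,\gamma(n,v)\,\Lambda J^t=\gamma(J^{-t}n,Jv)
\end{gather*}
together with (\ref{g}) give $s_P\gamma(\lambda)s_P^{-1}=\gamma(g\lambda)$. Thus $s_P$ normalizes ${\rm End}\,S$. Automorphisms of this ring are inner, so $s_P$ is a real multiple of an element of $\Gamma_d$. The multiple is $\pm1$, because $s_P$ maps $S^+$ onto itself.

We turn to $t$. By (A), $P$ induces an automorphism of $Q_d$. It commutes with $C$, so it has the form $(\mu,t)\mapsto(s_P\mu,c_Pt)$ with $c_P\in GL(V)$. Put $u=-v(\lambda)/2$ and consider the map
$$
E^\lambda\otimes_{A_\theta}P\to(E\otimes_{A_\theta}P)^{g\lambda}\,,\qquad x\otimes p\mapsto x\otimes e^{\nabla_u}p\,.
$$
It is well defined since $e^{\nabla_u}ap=\alpha_u(a)e^{\nabla_u}p$. It is an isomorphism of $A_{\hat\theta}$-modules by the second equation in (\ref{g}). Let $p'=e^{\nabla_u}W^Pp$. Applying first the involution and then this map to $x\otimes p$, we get $Wx\otimes U_np'$. In the opposite order we get
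$$
Wx\otimes(W^Pe^{\nabla_u}p)\hat U_{\hat n}=Wx\otimes(e^{\nabla_{v(\lambda)}}p')\hat U_{\hat n}=\zeta\,Wx\otimes U_np'\,,
$$
where we used (\ref{key}). The two modules therefore agree up to the sign $\zeta$ of the involution, and (\ref{pauli}) gives $c_Ph_\lambda=\zeta h_{g\lambda}c_P$. This is (\ref{compat}). It implies that $c_P^tc_P$ commutes with $H$, and so is a positive scalar. But $c_P$ preserves the projection of $Q_d$ to $V$, whence $\det c_P=\pm1$. Thus $c_P$ is orthogonal.

It remains to prove uniqueness. Composing with an inverse, we may assume $s_P=1$, and we must show that $c_P$ then determines $P$. From (\ref{g}) we get $J=1$, $\sigma=0$, $\hat\theta=\theta$. By (\ref{key}), $e^{\nabla_m}=\pm1$ for $m\in\Z^d$. So the operators $e^{\nabla_v}$ give an action of the compact torus $\R^d/2\Z^d$, and there is a vector $p\neq0$ with $\nabla_vp=-\pi i(n\cdot v)p$. After multiplying $p$ by a monomial we may assume $n\in\{0,1\}^d$.

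Both inner products of $p$ with itself are killed by all derivations and hence are scalars. Normalize the right one to be $1$. The left one is then a nonzero projector, so it is also $1$, and $p$ freely generates $P$ as a right module. Comparison of eigenvalues of $\nabla$ gives
$$
U_kp=\eta(k)\,p\hat U_k\,,\qquad W^Pp=\zeta'\,p\hat U_n\,,
$$
with $\eta$ a character of $\Z^d$. The equation $(W^P)^2=1$ gives $\zeta'=\pm1$. The equation $W^PU_kp=U_{-k}W^Pp$ reads $\eta(k)^2\hat U_n\hat U_{-k}=\hat U_{-k}\hat U_n$ and fixes $\eta^2$. Since $(n,\eta,\zeta')$ determines $P$, there are at most $2^d\cdot2^d\cdot2$ isomorphism classes. On the other hand, the bimodules $P_\lambda$ with the two signs of the involution already give $2^{2d+1}$ different operators $c_P=\pm h_\lambda$. They therefore exhaust the classes, and (B) is proved.

\section{Modules in arbitrary dimension}

We call $\nu\in S^+$ a {\it basic spinor} if it is primitive and its annihilator $\{\lambda:\gamma(\lambda)\nu=0\}$ has rank $d$. Such a spinor is proportional to $\xi_1\cdots\xi_{2k}\,e^\omega$, with rational vectors $\xi_i$ and a rational two-form $\omega$ (\cite{Chevalley}). Choose a basis of $\Z^d$ whose first $2k$ vectors span the same subspace as the $\xi_i$, and in which $\omega$ modulo this subspace is block diagonal. In this basis
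\begin{equation}\label{normal}
\nu=\pm\prod_{i=1}^{[d/2]}(a_i+b_i\,e_{2i-1}e_{2i})\,,\qquad\gcd(a_i,b_i)=1
\end{equation}
(compare the normal form in \cite{Li}). The operators $1+e_{2i-1}e_{2i}\wedge$ and $1+\iota_{2i}\iota_{2i-1}$ generate a copy of $SL(2,\Z)$ in $\Gamma_d$, acting in the standard way on the pair $(a_i,b_i)$. Hence the basic spinors form the orbit of $1$ under $\Gamma_d$.

\claim{C}{An element $s\in\Gamma_d$ equals $s_P$ for some complete equivalence starting at $B_\theta$ if and only if $\dim_\theta(s^{-1}1)>0$.}

The condition is necessary by (\ref{s}). Sufficiency can also be extracted from the bimodules of \cite{Li}, \cite{CK}. We give a short argument that uses only two elementary equivalences and keeps track of $s$.

The first kind comes from isomorphisms. Let $R\in GL(d,\Z)$, let $N$ be an integer antisymmetric matrix, and let $R^t\hat\theta R=\theta+N$. Then
$$
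U_n\mapsto(-1)^{\sum_{j<k}N_{jk}n_jn_k}\,\hat U_{Rn}
$$
is an isomorphism commuting with the flips. It makes $A_{\hat\theta}$ a complete equivalence with $J=R^{-t}$, $\sigma=0$ and $g(n,m)=(Rn,R^{-t}(m+Nn))$. These are all the isometries of $L$ preserving the annihilator $\{n=0\}$ of the spinor $1$.

The second kind exists when $\theta_{12}\neq0$. It is the bimodule of Rieffel and Schwarz \cite{RS} on the Schwartz space of $\R\times\Z^{d-2}$. With $z=(x,l_3,\dots,l_d)$, the left action and the connection are
\begin{gather*}
(U_nf)(z)=\e\big(y_n\cdot(z-\tfrac12z_n)\big)f(z-z_n)\,,\qquad z_n=(\theta_{12}n_2,n_3,\dots,n_d)\,,\\
\nabla_1=\partial_x\,,\qquad\nabla_2=2\pi ix/\theta_{12}\,,\qquad\nabla_j=2\pi i\,l_j\quad(j\geq3)\,.
\end{gather*}
The first component of $y_n$ is $n_1$, and the component paired with $l_j$ is $n_1\theta_{1j}+n_2\theta_{2j}+\frac12\sum_{i\geq3}n_i\theta_{ij}$. The right action is given by operators of the same form attached to the dual lattice, and one obtains a complete equivalence of tori (\cite{Schwarz}, \cite[Proposition 2.2]{Li}). The reflection $f(z)\mapsto f(-z)$ satisfies (\ref{complete}), as observed in \cite{KS}. Here $\sigma=e_1e_2/\theta_{12}$, and so by (\ref{s})
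$$
s_P^{-1}1=\kappa^{-1}e^{\beta_\theta}(1-\sigma)=-e_1e_2/(\kappa\theta_{12})\,.
$$
Being primitive, this is $\pm e_1e_2$. The same applies to any pair of indices.

Fix $\theta$, and call a basic spinor {\it accessible} if it equals $\pm s_P^{-1}1$ for some $P$ starting at $B_\theta$. If $s^{-1}1$ is accessible, then composition with an equivalence of the first kind gives $P$ with $s_P=\pm s$. If in addition $\dim_\theta(s^{-1}(e_je_k))\neq0$, then $\hat\theta_{jk}\neq0$ by (\ref{s}). Composition with an equivalence of the second kind then shows that $s^{-1}(e_je_k)$ is accessible.

Now take the spinors (\ref{normal}) in a fixed basis. Regard each pair $\pm(a_i,b_i)$ as a vertex of the Farey graph, in which two pairs are adjacent if their determinant is $\pm1$. Two adjacent pairs are the images of $(1,0)$ and $\pm(0,1)$ under one element of $SL(2,\Z)$. So we have shown that accessibility is preserved when one pair is moved along an edge, provided the new spinor has nonzero dimension.

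The dimension is linear in each pair. If it does not vanish identically in that pair, it vanishes at no more than one vertex. The Farey graph remains connected when a vertex is removed, since the neighbors of a vertex form a connected chain. Hence one pair may be changed arbitrarily, as long as the result has nonzero dimension.

Finally take the spinor $1$ and any $\nu$ of the form (\ref{normal}) with $\dim_\theta\nu\neq0$. For $i=1,2,\dots$ in turn, replace the $i$-th pair in both spinors by one and the same vertex, avoiding the at most two vertices at which one of the dimensions vanishes. In the end the two spinors coincide up to sign, so $\nu$ is accessible. Applied to $\nu=s^{-1}1$, this gives $s_P=\pm s$. The positivity condition selects the sign, and (C) is proved.

The function $\dim_\theta\nu$ is a combination of the Pfaffians of the principal submatrices of $\theta$, with coefficients $\pm\nu_I$, so it is not identically zero in $\theta$. Also, $(\mu,t)\mapsto(-\mu,t)$ preserves $Q_d$. Thus (B) and (C) imply that {\it for every $s\in\Gamma_d$ there is an orthogonal $c$ satisfying (\ref{compat}) such that $(s,c)$ preserves $Q_d$}. We can use this to calculate the invariants of the smallest modules. For a basic spinor $\nu$ put
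$$
F(\nu)=\{t:\ (\nu,t)\in Q_d\,,\ |t|^2=2^d\}\,.
$$

\claim{D}{The set $F(\nu)$ consists of the $2^{d+1}$ common eigenvectors, with $|t|^2=2^d$, of the operators $h_\lambda$ with $\gamma(\lambda)\nu=0$. If $\dim_\theta\nu>0$, each pair $(\nu,t)$ with $t\in F(\nu)$ is realized by a $B_\theta$-module.}

It is enough to prove the first assertion for $\nu=1$. If $(1,t)\in Q_d$, then by (\ref{lattice}) all values of $t$ are odd. So $|t|^2=2^d$ forces $t=1-2f$ with $f$ taking the values $0,1$. By (\ref{lattice}) again, $t_I$ is divisible by $4$ for $|I|\geq2$. Hence $f$ is an affine function modulo $2$, and $t=\pm\chi_k$. These are the common eigenvectors of the $X^m$, and they are realized by the modules $A^k_\theta$ with the two signs of $W$. For the second assertion choose $P$ with $s_P^{-1}1=\nu$ and take $A^k_{\hat\theta}\otimes\bar P$, again with both signs. We call these modules {\it basic}.

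For $d=2$ and $\nu=a+be_1e_2$, statement (D) gives $t=\pm(-1)^{b\epsilon_1\epsilon_2}\chi_k$ if $a$ is odd, and $\pm2$ times the indicator of a point if $a$ is even. This is the formula of \cite[Section 5]{KS}.

\claim{E}{Suppose that $\theta$ has an irrational entry. A nonzero element $(\mu,t)\in Q_d$ is the class of a module if and only if $\dim_\theta\mu>0$. In that case it is the class of a direct sum of basic modules.}

Necessity follows from the faithfulness of the canonical trace. For sufficiency we need three remarks. In all of them we use that $F(\nu)=-F(\nu)$ and that, by (\ref{lattice}), $F(\nu)$ depends only on $\nu$ modulo $2$.

First, every element of $Q^0=\{t:(0,t)\in Q_d\}$ is a sum of terms $u+u'$ with $u,u'\in F(e_I)$, $|I|$ even. Indeed, $u=2^{|I|/2}\epsilon_I$ lies in $F(e_I)$. By (\ref{lattice}), $Q^0$ is generated by the vectors $u+u$ and $u-Z^{e_j}u=2^{|I|/2+1}\epsilon_I\epsilon_j$, $j\notin I$.

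Second, for each even $I$ there are basic spinors $\nu_I\equiv e_I$ mod $2$ of arbitrarily small positive dimension. To see this, split $I$ into pairs and consider $\nu=\pm\prod(a_i+e_{j_i}e_{k_i})$ with all $a_i$ even. Its dimension is a polynomial in the $a_i$ containing the monomial $\pm\prod a_i$, so we can make it positive. Choose $P$ with $s_P^{-1}1=\nu$. Some $\hat\theta_{jk}$ is irrational, since otherwise all ratios of dimensions over $A_\theta$ would be rational by (\ref{s}). The numbers $a-b\hat\theta_{jk}$ with $a$ odd and $b$ even are dense in $\R$. Take a small positive one, divide by $\gcd(a,b)$, and put $\nu_I=s_P^{-1}(a+be_je_k)$.

Third, we use Rieffel's theorem \cite[Sections 6, 7]{Rieffel}: for such $\theta$, every $\mu'\in S^+$ of positive dimension is the class of a direct sum of $A_\theta$-modules with constant curvature connections. By (\ref{ch}) each summand has $\mu$ proportional to $e^{\beta_\theta}e^\omega$ for some real two-form $\omega$, so this $\mu$ is a positive multiple of a basic spinor. Thus $\mu'$ is a sum of basic spinors of positive dimension. For each residue class of basic spinors modulo $2$ fix one vector in $F(\nu)$, and assign it with alternating signs to the summands in that class. By (D) we get a sum of basic modules with invariants $(\mu',t')$, where $t'$ belongs to a finite set $\Sigma$ depending only on $d$.

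Now let $(\mu,t)\in Q_d$ and $\dim_\theta\mu>0$. By the first remark there is an integer $M$ with the following property. Whenever $t'\in\Sigma$ and $t-t'\in Q^0$, the vector $t-t'$ is a sum containing exactly $2M$ elements of $F(e_I)$ for each even $I$. (Pairs $u,-u$ can be added to equalize the numbers.) By the second remark we can choose the $\nu_I$ so that $\mu'=\mu-2M\sum_I\nu_I$ has positive dimension. The third remark gives a module with invariants $(\mu',t')$, $t'\in\Sigma$. The difference $(2M\sum\nu_I,\,t-t')$ lies in $Q_d$, and hence $t-t'\in Q^0$. By (D) and the choice of $M$, this difference is the class of a sum of basic modules, $2M$ of them with $\mu=\nu_I$ for each $I$. This proves (E).

\section{Duality group}

We can now state the answer. Define
$$
G_d=\{(s,c)\in\Gamma_d\times O(V):\ c\,h_\lambda\,c^{-1}=\pm h_{g_s\lambda}\mbox{ for all }\lambda\in L\}\,.
$$
This is the fiber product of $\Gamma_d$ and the real Clifford group over the orthogonal group of $L/2L$.

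\claim{F}{For every $d\geq2$ the group $G_d$ preserves $Q_d$, and there is an exact sequence
\begin{equation}\label{sequence}
1\to H\to G_d\to\Gamma_d\to1\,.
\end{equation}
For every $\theta$, the map $P\mapsto(s_P,c_P)$ is a bijection from the isomorphism classes of complete equivalences starting at $B_\theta$ onto the set of $(s,c)\in G_d$ with $\dim_\theta(s^{-1}1)>0$. The equivalence corresponding to $(s,c)$ ends at $B_{g_s\theta}$ and acts on the topological numbers by $(\mu,t)\mapsto(s\mu,ct)$. Composition of equivalences corresponds to multiplication in $G_d$.}

\claim{G}{For $d\geq3$ the group $G_d$ is the whole stabilizer of $Q_d$ in $\Gamma_d\times O(V)$.}

\claim{H}{The extension (\ref{sequence}), restricted to the subgroup ${\rm Spin}(d,d|\Z)$ of $\Gamma_d$, splits if and only if $d=2$. For $d\geq4$ it does not split even after division by the center $\{1,C\}$ of $H$.}

Statement (F) follows from the preceding sections. The kernel in (\ref{sequence}) is $H$ by the last remark of Section 2. After the proof of (C) we saw that each $s$ has a partner $c$ such that $(s,c)$ preserves $Q_d$. Since $H$ also preserves $Q_d$, so does all of $G_d$. The map $P\mapsto(s_P,c_P)$ is injective and multiplicative by (B). By (C) the elements $s$ that occur are those with $\dim_\theta(s^{-1}1)>0$. Composing with the bimodules $P_\lambda$ and changing the sign of $W^P$, we obtain all partners $c$ of a given $s$.

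Explicit transformations are now easy to write down, because one only has to verify (\ref{compat}). For $R\in GL(d,\Z)$, an integer two-form $\omega$ and an integer antisymmetric matrix $N$, the following pairs belong to $G_d$:
\begin{equation}\label{generators}
\begin{aligned}
s&=\Lambda R\,,&\qquad(ct)(\epsilon)&=t(R^t\epsilon)\,,\\
s&=e^\omega\,,&c&=(-1)^{\sum_{j<k}\omega_{jk}\epsilon_j\epsilon_k}\,,\\
s&=e^{\beta_N}\,,&c&={\cal F}\,(-1)^{\sum_{j<k}N_{jk}\epsilon_j\epsilon_k}\,{\cal F}\,.
\end{aligned}
\end{equation}
Here $({\cal F}t)(\epsilon)=2^{-d/2}\sum_\eta(-1)^{\epsilon\cdot\eta}t(\eta)$ is the Fourier transform, which interchanges $X^m$ and $Z^m$. By (\ref{normal}) and the description of the stabilizer of $\pm1$ in Section 5, these pairs together with $H$ and $(-1,1)$ generate $G_d$. The last line corresponds to $\theta\mapsto\theta+N$. For $d=2$ and $N_{12}=1$ its matrix is $\frac12(-1)^{(\epsilon_1+\eta_1)(\epsilon_2+\eta_2)}$, in agreement with \cite{KS}. The group of \cite{KS} is the part of $G_2$ lying over ${\rm Spin}(2,2|\Z)=SL(2,\Z)\times SL(2,\Z)$.

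Let us prove (G). Suppose that $(s,c)\in\Gamma_d\times O(V)$ preserves $Q_d$. Multiplying by an element of $G_d$, we may assume $s=1$. Then $c$ preserves every set $F(\nu)$, and in particular it permutes the vectors $\pm\chi_k$. After a further multiplication by an element of $H$ we have $c\chi_0=\chi_0$.

Let $\Pi\subset\F_2^d$ be a two-dimensional subspace. Lift a basis of $\Pi$ to a part $\xi,\xi'$ of a basis of $\Z^d$, and put $\nu=\xi\xi'$. By (D), $F(\nu)$ consists of the functions $\pm2\chi_k$ cut down to a coset of $\Pi^\perp$. Those having positive inner product with $\chi_0$ are the four vectors
$$
\tfrac12\sum_{k\in\Pi}\eta(k)\chi_k\,,\qquad\eta\mbox{ a character of }\Pi\,.
$$
The operator $c$ permutes these vectors, and so it preserves the span of the $\chi_k$, $k\in\Pi$. For $d\geq3$ every line in $\F_2^d$ is an intersection of two planes. Therefore $c\chi_k=\eta_c(k)\chi_k$ for some signs $\eta_c(k)$, and $\eta_c$ restricts to a character on every plane. Thus $\eta_c$ is a character, which means that $c=X^m$ for some $m$. This proves (G).

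Statement (H) is proved in the Appendix. It remains true if $G_d$ is replaced by its image in ${\rm Aut}\,Q_d$. Indeed, an element $s$ acting trivially on $S^+$ preserves the annihilators of all basic spinors. For $d\geq3$ every isotropic line of $L$ is an intersection of such annihilators, so $g_s=\pm1$. The kernel of the action on $Q_d$ is then generated by $((-1)^{\deg},1)$, and a splitting of the quotient would pull back to a splitting of (\ref{sequence}).

\section*{Appendix. Generators, relations and the splitting problem}

Put $\gamma_j=e_j\wedge$ and $\gamma_{-j}=-\iota_j$. The operators $x_{ab}=1+\gamma_a\gamma_b$, $a\neq\pm b$, are the root elements of the Chevalley group of type $D_d$ and generate ${\rm Spin}(d,d|\Z)$. This group contains all $e^\omega$ and $e^{\beta_N}$, and all $\Lambda R$ with $\det R=1$. A splitting is a homomorphism $\rho:{\rm Spin}(d,d|\Z)\to O(V)$ such that $(s,\rho(s))\in G_d$ for all $s$. Griess \cite{Griess} proved non-splitting theorems for the finite automorphism groups of extraspecial groups. A separate argument is needed here, since $\rho$ is not assumed to factor through reduction modulo $2$.

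For $d=2$ a splitting was found in \cite{KS}, and it can be described as follows. On the factor generated by $x_{1,-2}$ and $x_{2,-1}$ use the first line of (\ref{generators}). Send $x_{12}$ to $-(-1)^{\epsilon_1\epsilon_2+\epsilon_1+\epsilon_2}$, which is the reflection in the indicator function of $0$. Send $x_{-1,-2}$ to its Fourier conjugate, the reflection in $\chi_0$. These two vectors make an angle $\pi/3$ and are fixed by the first factor. So the two reflections generate $S_3=SL(2,\F_2)$ and commute with the first factor, as required.

Let $d\geq3$ and suppose that $\rho$ exists. The elements $x_{ab}$ with $|a|,|b|\leq3$ generate a perfect group, with root system $D_3=A_3$. Its image commutes up to sign with $X^{e_j}$ and $Z^{e_j}$ for $j>3$. The signs are characters of a perfect group and hence trivial. So the image acts only on the variables $\epsilon_1,\epsilon_2,\epsilon_3$, and we may assume $d=3$.

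By (\ref{generators}), $\rho(x_{12})$ is an element of $H$ times $(-1)^{\epsilon_1\epsilon_2}$. Its square is therefore $\pm Z^n$ with $n$ in the span of $e_1,e_2$. The element $x_{12}$ commutes with $\Lambda R$ for all $R\in SL(2,\Z)$ acting on the first two coordinates. Hence $Rn\equiv n$ mod $2$ for all such $R$, and $\rho(x_{12})^2=\pm1$. All root elements $x_\alpha$ are conjugate up to inversion, so every $\rho(x_\alpha)^2$ is central. Every root of $A_3$ is a sum $\alpha+\alpha'$ of two roots, and $[x_\alpha^2,x_{\alpha'}]=x_{\alpha+\alpha'}^{\pm2}$. We conclude that $\rho(x_\alpha)^2=1$ for all $\alpha$.

By Steinberg's theorem \cite[\S6]{Steinberg}, the commutator relations of type $A_3$ together with $x_\alpha^2=1$ are defining relations for $SL(4,\F_2)$, which is isomorphic to the alternating group $A_8$. Thus $\rho$ is a nontrivial $8$-dimensional representation of $A_8$. The only nontrivial irreducible representation of $A_8$ of dimension at most $8$ is the standard one of dimension $7$. So $\rho$ is the permutation representation, and a $5$-cycle has trace $3$.

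This is impossible. For any $c\in O(V)$ the number $({\rm tr}\,c)^2$ is the trace of conjugation by $c$ on ${\rm End}\,V$. If $c$ normalizes $H$, we can compute this trace in the basis $h_\lambda$. It equals the sum of the signs in $ch_\lambda c^{-1}=\pm h_\lambda$ over the subspace of $L/2L$ fixed by $c$. These signs form a character of that subspace, so the sum is zero or a power of $2$, and it cannot be $9$.

Finally let $d\geq4$, and suppose that $\rho$ is a homomorphism only modulo $\pm1$. By (\ref{generators}),
$$
\rho(e^\omega)=\pm(-1)^{f_\omega}X^{m(\omega)}\,,\qquad
f_\omega(\epsilon)=\sum_{j<k}\omega_{jk}\epsilon_j\epsilon_k+\mbox{(a linear function)}\,.
$$
The map $\omega\mapsto m(\omega)\in\F_2^d$ is additive and $SL(d,\Z)$-equivariant. The stabilizer of $e_1e_2$ contains $SL(2,\Z)\times SL(d-2,\Z)$, which fixes no nonzero vector of $\F_2^d$. Hence $m(e_1e_2)=0$, and therefore $m=0$. It follows that $f_\omega$ is additive in $\omega$.

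Conjugation by $H$ changes $f_\omega$ by a function that is constant on the radical of $\omega$ modulo $2$. So the restriction of $f_\omega$ to this radical is $SL(d,\Z)$-equivariant. For $\omega=e_1e_2$ the restriction is a linear function invariant under $SL(d-2,\Z)$, and it vanishes. It then vanishes for every $\omega$ in the orbit of $e_1e_2$. In particular it vanishes for
$$
\omega(r)=r_1e_2e_3+r_2e_3e_1+r_3e_1e_2\,,\qquad r\in\{0,1\}^3\,.
$$
The vector $(r_1,r_2,r_3,0,\dots,0)$ lies in the radical of $\omega(r)$, so $f_{\omega(r)}(r)=0$ for all $r$. But by additivity $f_{\omega(r)}(r)$ equals $3r_1r_2r_3$ plus terms of lower degree, and this is a nonzero function on $\F_2^3$. The contradiction completes the proof of (H).

\begin{thebibliography}{99}
\bibitem{BFSS} T.~Banks, W.~Fischler, S.~Shenker and L.~Susskind, {\it M theory as a matrix model: a conjecture}, Phys. Rev. D55 (1997) 5112.
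\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya, {\it A large-$N$ reduced model as superstring}, Nucl. Phys. B498 (1997) 467.
\bibitem{CDS} A.~Connes, M.~Douglas and A.~Schwarz, {\it Noncommutative geometry and Matrix theory: compactification on tori}, JHEP 02 (1998) 003.
\bibitem{KS} A.~Konechny and A.~Schwarz, {\it Compactification of M(atrix) theory on noncommutative toroidal orbifolds}, Nucl. Phys. B591 (2000) 667.
\bibitem{Walters} S.~Walters, {\it Projective modules over the non-commutative sphere}, J. London Math. Soc. 51 (1995) 589.
\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C.~Phillips and S.~Walters, {\it The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\Z)$}, J. Reine Angew. Math. 639 (2010) 173; math/0609784.
\bibitem{Ch} S.~Chakraborty, {\it Symmetrized non-commutative tori revisited}, J. Noncommut. Geom. 19 (2025) 29; arXiv:2204.11546.
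\bibitem{RS} M.~Rieffel and A.~Schwarz, {\it Morita equivalence of multidimensional noncommutative tori}, Int. J. Math. 10 (1999) 289; math/9803057.
\bibitem{Schwarz} A.~Schwarz, {\it Morita equivalence and duality}, Nucl. Phys. B534 (1998) 720.
\bibitem{Li} H.~Li, {\it Strong Morita equivalence of higher-dimensional noncommutative tori}, J. Reine Angew. Math. 576 (2004) 167; math/0303123.
\bibitem{CK} S.~Chakraborty and P.~K.~Kundu, {\it Equivariant Morita equivalence for finite cyclic group actions on noncommutative tori}, arXiv:2610.38695.
\bibitem{BER} I.~Brunner, R.~Entin and C.~R\"omelsberger, {\it D-branes on $T^4/\Z_2$ and T-duality}, hep-th/9905078.
\bibitem{GV} S.~Giaccari and R.~Volpato, {\it A fresh view on string orbifolds}, arXiv:2210.10034.
\bibitem{NRS} G.~Nebe, E.~Rains and N.~Sloane, {\it The invariants of the Clifford groups}, Des. Codes Cryptogr. 24 (2001) 99; math/0001038.
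\bibitem{Orlov} D.~Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002) 569.
\bibitem{Ploog} D.~Ploog, {\it Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007) 62; math/0508625.
\bibitem{Elliott} G.~Elliott, {\it On the K-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations I, Pitman, 1984, p.~157.
\bibitem{Chevalley} C.~Chevalley, {\it The Algebraic Theory of Spinors}, Columbia University Press, 1954.
\bibitem{Rieffel} M.~Rieffel, {\it Projective modules over higher-dimensional non-commutative tori}, Can. J. Math. 40 (1988) 257.
\bibitem{Griess} R.~Griess, {\it Automorphisms of extra special groups and nonvanishing degree 2 cohomology}, Pacific J. Math. 48 (1973) 403.
\bibitem{Steinberg} R.~Steinberg, {\it Lectures on Chevalley Groups}, Yale University, 1968.
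\end{thebibliography}

\end{document}
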